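\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Bin}{Bin}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\ii{\llbracket}{\rrbracket}
\newcommand{\critFE}{\rho_{\mathtt{FE}}}
\newcommand{\critDD}{\rho_{\mathtt{DD}}}
\newcommand{\critCY}{\rho_{\mathtt{CY}}}
\newcommand{\critPS}{\rho_{\mathtt{PS}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

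\title[A short proof of the density conjecture]{A short proof of the density
conjecture for one-dimensional activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Johnson, and Junge proved that four versions of one-dimensional
activated random walk share one critical density: the driven-dissipative chain,
the point-source model, and the fixed-energy models on the line and on the cycle.
Forien later found an elementary proof for the first three. The cycle was left
out because it calls for an exponential upper tail bound on the stationary
density, which was available only through layer percolation. We derive this
bound by covering an interval with two overlapping ones, answering a question of
Forien. We then deduce all four critical values from a single concentration
estimate. The resulting proof of the full theorem is short and uses no prior
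results on the model beyond its sitewise construction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pile of sand that is fed slowly and allowed to spill over its edges keeps
itself on the verge of collapse. Bak, Tang, and Wiesenfeld took this as the
prototype of \emph{self-organized criticality}, in which a system reaches a
critical state although nobody has tuned it \cite{BTW87}.

\emph{Activated random walk} (ARW) is a particle system that captures this
mechanism. Each particle is either active or asleep. An active particle jumps at
rate~$1$ to a uniformly chosen neighbor, and while it has its site to itself it
falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until
another particle lands on it and wakes it. We fix $\lambda$ throughout and refer
to \cite{Rol20} for background.

\subsection{The density conjecture}

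When particles are conserved, ARW has an ordinary phase transition: activity dies
out at low density and persists at high density. When particles are added to a
box and lost at its boundary, the system selects a density by itself. The
\emph{density conjecture} of Dickman, Mu\~noz, Vespignani, and Zapperi
\cite{DMVZ00} predicts that the selected density is the threshold of the
conservative system. Hoffman, Johnson, and Junge proved this in dimension one,
along with its analogues for two more versions of the model \cite{HJJ24}. The
purpose of this paper is to give a simple proof of their theorem.

\subsection{Main result}

Write $\ii{a,b}=[a,b]\cap\ZZ$. The four models and their critical densities are
the following.
\begin{description}
  \item[Driven-dissipative model] Particles live on $\ii{1,n}$ and are killed
    when they leave it. One step of a Markov chain consists of adding an active
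    particle, at a fixed or a uniformly random site, and waiting until all
    remaining particles sleep. Let $S_n$ be the number of particles under the
    stationary distribution, and set $\critDD=\lim_{n\to\infty}\E S_n/n$.
  \item[Point-source model] Release $N$ active particles from the origin of
    $\ZZ$. Let $L_N$ be the number of sites in the smallest interval that
    contains their final positions, and set
    $\critPS=\lim_{N\to\infty}\E[N/L_N]$.
  \item[Fixed-energy model on $\ZZ$] Start from a stationary ergodic
    configuration of active particles with mean $\rho<\infty$ per site. The
    system \emph{fixates} if every site changes state only finitely often. The
    threshold $\critFE$ is the number such that fixation has probability one for
    $\rho<\critFE$ and probability zero for $\rho>\critFE$.
  \item[Fixed-energy model on the cycle] Place $\floor{\rho n}$ active particles
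    uniformly at random on a cycle with $n$ vertices. Let $\tau_n$ be the total
    number of jumps and attempts to sleep made before all particles are asleep.
    The threshold $\critCY$ is the number such that $\P[\tau_n<n^b]\to1$ for
    some $b$ when $\rho<\critCY$, and $\P[\tau_n>e^{cn}]\to1$ for some
    $c=c(\lambda,\rho)>0$ when $\rho>\critCY$.
\end{description}

\begin{thm}[{\cite[Theorem~1.1]{HJJ24}}]\label{thm:main}
For every $\lambda>0$, all four of $\critDD$, $\critPS$, $\critFE$, and $\critCY$
exist, and they have the same value.
\end{thm}

We obtain every part of the theorem from one estimate. Call a configuration
\emph{active} if it has no sleeping particles. For a configuration $\eta$ on an
interval $I$, let $\abs{\eta}$ be its number of particles, and let $S_I(\eta)$ be
the number that end up asleep in $I$ when particles leaving $I$ are killed.

\begin{thm}\label{thm:concentration}
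There is a constant $\rho_*=\rho_*(\lambda)\in(0,1]$ with the following property.
For each $\epsilon>0$ there are $c,C>0$ such that, for every interval $I$ with
$n$ sites and every active configuration $\eta$ on $I$,
\begin{enumerate}[(a)]
  \item $\P[S_I(\eta)\geq(\rho_*+\epsilon)n]\leq Ce^{-cn}$;
  \item $\P[S_I(\eta)\leq(\rho_*-\epsilon)n]\leq Ce^{-cn}$, provided that $\eta$
    occupies every site of $I$ or that $\abs{\eta}\geq5n^2$.
\end{enumerate}
\end{thm}

Part~(a), and part~(b) for a fully occupied interval, are also in \cite{HJJ24}.
That paper contains refinements beyond Theorem~\ref{thm:main} that we do not
reprove, such as the centering of the point-source aggregate and exponential
error bounds for its size.

\subsection{Prior results}

Rolla and Sidoravicius established the phase transition on $\ZZ$ \cite{RS12}, and
Rolla, Sidoravicius, and Zindy showed that its location does not depend on the
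initial law \cite{RSZ19}. Polynomial and exponential regimes on the cycle were
found in \cite{BGHR19}. The proof of Theorem~\ref{thm:main} in \cite{HJJ24}
encodes odometers as paths in a $(2+1)$-dimensional process called layer
percolation. Its upper tail bound rests on a duality for this process, estimates
for branching processes with migration, a crossing argument, and a
coarse-graining of paths.

The closest work to ours is by Forien \cite{For25}, who showed directly that
$S_n$ is stochastically superadditive. Combining this with results on the flow out
of an interval from \cite{RT18,For24}, he recovered the equality of $\critDD$,
$\critPS$, and $\critFE$. He points out that superadditivity gives no exponential
upper tail and so leaves the cycle untreated, and he asks for a simple proof of
that tail bound.

Our main contribution is such a proof, through the doubling inequality in
Proposition~\ref{prop:doubling}. We also give direct arguments for the four
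critical values, which make the flow results of \cite{RT18,For24} unnecessary.
Several ideas are borrowed, and we prove them here in the form we need.
Proposition~\ref{prop:super} is Forien's, and its proof is a condensed version of
his. The sampling of the stationary distribution and the use of internal DLA in
Section~\ref{sec:adding} come from Levine and Liang \cite{LL24}. Comparing ARW with
a system of labeled particles goes back to Basu, Ganguly, and Hoffman
\cite{BGH18}. The union bound over inflows in Lemma~\ref{lem:blocks} is due to
Johnson, Junge, and Meisel \cite{JJM26}, who used it to carry the estimates of
\cite{HJJ24} over to subintervals; see also \cite{HRS26}.

\subsection{Proof sketch}

\subsubsection*{Cutting an interval}
Turning one site of an interval into a sink can only lower the number of particles
retained, in distribution. Hence $S_n$ is superadditive. This defines $\rho_*$ and
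gives a law of large numbers with an exponential lower tail.

\subsubsection*{Overlapping two intervals}
For the upper tail we need an inequality in the other direction. Each half of an
interval receives a random number of particles from the other half. If these two
numbers were deterministic, the halves would retain independent copies of $S_n$.
A union bound over their values costs a power of $n$, which is too much, since
the law of large numbers comes with no rate.

We therefore let the halves overlap in $w$ sites. A particle must now cross the
overlap to change sides, so only about $n^2/w$ particles are exchanged. Adding a
particle raises the number retained by at most one, so we may round the exchanges
to multiples of $w$ at a cost of $2w$ particles. The union bound now costs only a
power of $n/w$:
\[
  \E e^{S_{2n-w}/w}\leq (n/w)^{14}\bigl(\E e^{S_n/w}\bigr)^2.
\]
When $n/w$ is a large constant and $w\to\infty$, the law of large numbers is
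enough to evaluate the right side. Iterating the inequality then gives the upper
tail.

\subsubsection*{The four models}
From inside an interval, the rest of a system is only a source of particles at the
two endpoints. Theorem~\ref{thm:concentration} is strong enough to hold for all
plausible inflows at once. So no interval retains a density above $\rho_*$, and an
interval that sees enough traffic retains density $\rho_*$. Conservation of mass
then determines each critical value.

\section{Stabilizing an interval}

Section~\ref{sec:sitewise} recalls the construction of ARW from stacks of
instructions, along with the two standard facts about it that we quote.
Section~\ref{sec:adding} describes the effect of adding particles.

We write $X\preceq Y$ if $Y$ stochastically dominates $X$. The constants $c,C>0$
may change from line to line, and they depend only on $\lambda$ and the densities
under discussion. We will use the bound
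\begin{equation}\label{eq:binomial}
  \P[\Bin(t,p)<s]\leq 2^s(1-p/2)^t\leq e^{-s}\qquad\text{if $pt\geq4s$,}
\end{equation}
which is Markov's inequality for $2^{-\Bin(t,p)}$.

\subsection{The sitewise construction}\label{sec:sitewise}

Give each site an infinite stack of independent instructions. Each is a left jump
or a right jump with probability $\frac{1}{2(1+\lambda)}$ apiece, and otherwise is
a sleep instruction. To \emph{topple} a site is to execute its first unused
instruction. A jump moves one particle and wakes any particle at its destination.
A sleep instruction puts a lone particle to sleep and has no effect if the site
holds several.

A site is \emph{unstable} if it holds an active particle, and toppling it is then
\emph{legal}. Toppling is \emph{acceptable} at any occupied site, the particle
being woken first if necessary. The \emph{odometer} of a sequence of topplings
counts the topplings at each site. A sequence \emph{stabilizes} a set $V$ if it
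leaves no unstable site in $V$.

\begin{lemma}[Least action {\cite[Lemmas~2.1 and~2.4]{Rol20}}]\label{lem:least}
Fix the stacks, an initial configuration, and a finite set $V$. The odometer of a
legal sequence in $V$ is at most that of any acceptable sequence stabilizing $V$.
All legal sequences in $V$ that stabilize $V$ have the same odometer and the same
final configuration.
\end{lemma}

The lemma is deterministic. It holds for arbitrary stacks, and on the cycle as
well as on $\ZZ$. We call any legal sequence in $V$ that stabilizes $V$ the
\emph{stabilization} in $V$, and we denote its odometer by $u_V$. Thus $S_I(\eta)$
is the number of particles left in $I$ by the stabilization of $\eta$ in $I$, and
$\tau_n$ is the total odometer on the cycle.

\begin{lemma}[Fixation criterion {\cite[Theorem~2.7]{Rol20}}]\label{lem:criterion}
Let the initial configuration on $\ZZ$ be active, stationary, and ergodic, with
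finite mean, and independent of the stacks. Let $u(x)$ be the supremum of $u_V(x)$
over finite $V$. The probability of fixation equals $\P[u(0)<\infty]$, and it is
$0$ or $1$.
\end{lemma}

We always choose the next site to topple without looking at its unused
instructions. The executed instructions are then i.i.d., and when a procedure
stops, the unused instructions form fresh independent stacks. For the same reason,
if we label the particles, we may suppose that each one takes its jumps from its
own independent simple random walk. In particular, the stabilization of a finite
interval terminates almost surely.

\subsection{Adding particles}\label{sec:adding}

Let $\delta_x$ denote one active particle at $x$, and let $\1_I$ denote one active
particle at each site of $I$.

\begin{lemma}\label{lem:early}
Suppose that legal topplings in an interval $I$ are interspersed with additions of
active particles. If all the additions are made at the start instead, the same
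topplings remain legal and produce the same configuration.
\end{lemma}
\begin{proof}
Moving an addition from just after a legal toppling to just before it keeps the
toppling legal. It could affect the outcome only if the toppling puts a particle to
sleep at the site of the addition, and then both orders leave two active particles
there.
\end{proof}

The lemma has two consequences. First, in any legal sequence on a larger graph, we
may regard the jumps into $I$ as additions. So if the sequence leaves $I$ stable,
its topplings in $I$ are the stabilization of the particles initially in $I$
together with all those that enter. Second, we may stabilize $\eta$ before adding
further particles, which gives
\begin{equation}\label{eq:lipschitz}
  S_I(\eta+j\delta_x)\leq S_I(\eta)+j\qquad\text{for all $j\geq0$.}
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $\eta$ be an active configuration on an interval $I$ with $n$ sites.
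\begin{enumerate}[(a)]
  \item For every $x\in I$, we have $S_I(\eta)\preceq S_I(\eta+\delta_x)$.
  \item If $\eta$ occupies every site, then $S_I(\eta)$ has the law of $S_n$.
  \item In all cases, $S_I(\eta)\preceq S_n$.
  \item If $\abs{\eta}\geq5n^2$, then
    $\P[S_I(\eta)\leq t]\leq\P[S_n\leq t]+e^{-n}$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $\eta+\delta_x$, follow the extra particle with acceptable topplings
until it leaves $I$. No other particle falls asleep, so we are left with $\eta$ and
fresh stacks. Now stabilize. By Lemma~\ref{lem:least}, the legal stabilization of
$\eta+\delta_x$ expels no more particles than this procedure does, which
proves~(a).

If $\eta$ occupies every site, the extra particle is never alone and the procedure
is legal. Hence $\eta+\delta_x$ and $\eta$ stabilize to the same law. By induction
this is the law $\pi$ obtained from $\1_I$. By Lemma~\ref{lem:early}, adding a
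particle at $x$ to a sample from $\pi$ and stabilizing gives $\pi$ again. So $\pi$
is the stationary distribution of the driven-dissipative chain, proving~(b).
Part~(c) follows from (a) and~(b).

For (d), proceed in rounds. In each round, choose a particle that shares its site,
and follow it until it is alone or leaves $I$. These topplings are legal, they put
no particle to sleep, and they vacate no site. Each round lowers
$\sum_{x\in I}(\eta(x)-1)_+$ by one, so at least $5n^2-n\geq4n^2$ rounds can be
performed. As long as some site is empty, a round fills an empty site with
probability at least $1/n$, by gambler's ruin. By \eqref{eq:binomial}, all sites
are occupied after $4n^2$ rounds except with probability $e^{-n}$. Now apply~(b)
with the fresh stacks.
\end{proof}

\section{Superadditivity and the lower tail}\label{sec:lower}

In this section we define $\rho_*$ and bound the lower tail of $S_n$. Set $S_0=0$.

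\begin{prop}[Forien \cite{For25}]\label{prop:super}
For $n,m\geq0$, we have $S_n+S'_m\preceq S_{n+m+1}$, where $S'_m$ is a copy of
$S_m$ independent of $S_n$.
\end{prop}
\begin{proof}
Let $V=\ii{-n,m}$. For $j\geq0$, form system $j$ by replacing every instruction at
$0$ after the $j$th by a jump out of $V$. Let $Z_j$ be the number of particles left
in $V\setminus\{0\}$ when $\1_V$ is stabilized in system $j$. In system $0$ the
origin is a sink, so $Z_0$ has the law of $S_n+S'_m$. Almost surely,
$Z_j\leq S_V(\1_V)$ for all large $j$. It therefore suffices to show that
$Z_j\preceq Z_{j+1}$.

Condition on the stack at $0$. By reflection, we may assume that its $(j+1)$th
instruction is not a left jump. Stabilize systems $j$ and $j+1$ by always toppling
the leftmost unstable site. Under this rule, every sleeping particle in $V$ lies to
the left of every active one. Indeed, a particle falls asleep only when it is the
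leftmost active particle, and a particle moving left wakes any sleeper that it
reaches.

The two systems agree until the origin is about to execute instruction $j+1$. If
this never happens, then $Z_j=Z_{j+1}$. Otherwise, at that moment $\ii{-n,-1}$ is
stable and holds some number $\ell$ of particles, while $I=\ii{1,m}$ holds an
\emph{active} configuration $\eta$ and has fresh stacks. From then on the origin
sends nothing into $V\setminus\{0\}$, except possibly one particle to site $1$ in
system $j+1$. Thus $Z_j=\ell+S_I(\eta)$, while $Z_{j+1}$ is either $Z_j$ or
$\ell+S_I(\eta+\delta_1)$. Lemma~\ref{lem:monotone}(a) completes the proof.
\end{proof}

The sequence $(\E S_{n-1})_{n\geq1}$ is superadditive, so by Fekete's lemma we can
define
\begin{equation}\label{eq:rho}
  \rho_*=\lim_{n\to\infty}\frac{\E S_n}{n+1}=\sup_{n\geq1}\frac{\E S_n}{n+1}.
\end{equation}
Since $\E S_1=\lambda/(1+\lambda)$ and $S_n\leq n$, we have $0<\rho_*\leq1$.

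\begin{prop}\label{prop:lower}
For each $\rho<\rho_*$, we have $\P[S_n\leq\rho n]\leq Ce^{-cn}$. Moreover,
$S_n/n\to\rho_*$ in probability.
\end{prop}
\begin{proof}
Choose $k$ with $\E S_k>\rho(k+1)$. By Proposition~\ref{prop:super}, $S_n$
dominates a sum of $\floor{(n+1)/(k+1)}$ independent copies of $S_k$, and
Hoeffding's inequality gives the tail bound. It follows that
$\E(\rho_*-S_n/n)_+\to0$. Since $\E S_n/n\to\rho_*$, also
$\E\abs{S_n/n-\rho_*}\to0$.
\end{proof}

\section{The upper tail}\label{sec:upper}

We now prove the matching bound above $\rho_*$.

\begin{prop}\label{prop:upper}
For each $\rho>\rho_*$, we have $\P[S_n\geq\rho n]\leq Ce^{-cn}$.
\end{prop}

Section~\ref{sec:doubling} compares exponential moments at two scales, and
Section~\ref{sec:iterate} iterates the comparison.

\subsection{A doubling inequality}\label{sec:doubling}

\begin{prop}\label{prop:doubling}
For all integers $w\geq1$ and $r\geq2$,
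\[
  \E e^{S_{(2r-1)w}/w}\leq r^{14}\bigl(\E e^{S_{rw}/w}\bigr)^2.
\]
\end{prop}

\begin{figure}
\centering
\begin{tikzpicture}[font=\small]
  \draw[very thick] (0,1)--(6,1);
  \draw[very thick] (4,0)--(10,0);
  \foreach \p in {(0,1),(3.4,1),(6,1),(4,0),(6.6,0),(10,0)}
    \fill \p circle (1.8pt);
  \draw[->] (6,1) to[out=0,in=90] (6.6,0.12);
  \draw[->] (4,0) to[out=180,in=270] (3.4,0.88);
  \draw[->] (0,1)--(-0.6,1) node[left] {killed};
  \draw[->] (10,0)--(10.6,0) node[right] {killed};
  \node[above] at (0,1) {$1$};
  \node[above] at (3.4,1) {$n-w$};
  \node[above] at (6,1) {$n$};
  \node[below] at (4,0) {$n-w+1$};
  \node[below] at (6.6,0) {$n+1$};
  \node[below] at (10,0) {$2n-w$};
  \node[below] at (1.5,1) {$V^-$};
  \node[above] at (8.5,0) {$V^+$};
\end{tikzpicture}
\caption{The two lanes. A particle that has just changed lanes must cross the whole
overlap before it can change again.}
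\label{fig:lanes}
\end{figure}

\begin{proof}
Let $n=rw$, and cover $V=\ii{1,2n-w}$ by the two \emph{lanes}
\[
  V^-=\ii{1,n}\qquad\text{and}\qquad V^+=\ii{n-w+1,2n-w}.
\]
Each lane has its own stacks and starts with one active particle per site.
Particles in different lanes do not interact. A particle that jumps off the right
end of $V^-$ is \emph{transferred} to site $n+1$ of $V^+$, and one that jumps off
the left end of $V^+$ is transferred to site $n-w$ of $V^-$; see
Figure~\ref{fig:lanes}. Particles leaving $V$ are killed. Perform legal topplings
by any fixed rule until both lanes are stable. Let $Y\leq2n$ be the number of
particles that remain, and let $K^-$ and $K^+$ be the numbers of transfers into
$V^-$ and $V^+$.

\smallskip\noindent\emph{Step 1: $S_{2n-w}\preceq Y$.}
The executed instructions are i.i.d., so the law of $Y$ does not change if the two
lanes draw from one common stack at each site. Do this, and carry out the same
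topplings in an ordinary ARW on $V$ started from $\1_{V^-}+\1_{V^+}$. At all times,
each site of the ordinary system holds as many particles as the two lanes together
hold there.

These topplings are legal for the ordinary system. To see this, suppose that it has
a sleeping particle at $x$. The last event at $x$ was then a sleep instruction,
executed while that particle was alone. The same instruction put the particle to
sleep in its lane, so neither lane is unstable at $x$.

We have thus reached a configuration with $Y$ particles by legal topplings.
Completing the stabilization can only remove particles, and by
Lemma~\ref{lem:monotone}(b) the final count has the law of $S_{2n-w}$.

\smallskip\noindent\emph{Step 2: there are few transfers.}
Let each of the $2n$ particles follow its own random walk. We can only increase
the number of transfers by continuing every walk until it leaves $V$. Just after a
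transfer, a walk is at distance $w+1$ from the site where its next transfer would
land it, and at distance $n-w$ in the other direction from a site outside $V$. So
each transfer is the walk's last with probability $(w+1)/(n+1)\geq1/r$, regardless
of the past. Examine the walks one after another. If there are more than $t$
transfers, then fewer than $2n$ of the first $t$ are last transfers. Taking
$t=8nr=8r^2w$ in \eqref{eq:binomial} gives
\begin{equation}\label{eq:transfers}
  \P[K^-+K^+>8r^2w]\leq\P[\Bin(8nr,1/r)<2n]\leq e^{-2n}.
\end{equation}

\smallskip\noindent\emph{Step 3: rounding.}
Return to separate stacks for the two lanes, and define
\[
  H^-(i)=S_{V^-}(\1_{V^-}+i\delta_{n-w}),\qquad
  H^+(j)=S_{V^+}(\1_{V^+}+j\delta_{n+1}).
\]
For deterministic $i$ and $j$, these are independent copies of $S_n$ by
Lemma~\ref{lem:monotone}(b). Lemma~\ref{lem:early} and \eqref{eq:lipschitz} give
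\[
  Y=H^-(K^-)+H^+(K^+)
   \leq H^-\bigl(w\floor{K^-/w}\bigr)+H^+\bigl(w\floor{K^+/w}\bigr)+2w.
\]
We use $Y\leq2n$ on the event in \eqref{eq:transfers}, and off that event we sum
over the possible rounded values. This yields
\[
  \E e^{Y/w}
  \leq e^{2n/w}e^{-2n}+e^2\sum_{i,j=0}^{8r^2}\E e^{(H^-(iw)+H^+(jw))/w}
  \leq 1+81e^2r^4\bigl(\E e^{S_n/w}\bigr)^2.
\]
Since $1+81e^2<2^{10}\leq r^{10}$, the proposition follows from Step~1.
\end{proof}

\subsection{Iterating the inequality}\label{sec:iterate}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $w$ and $T$ be positive integers, to be chosen below. Put
$g(r)=\log\E e^{S_{rw}/w}$ and $r_j=2^jT+1$. Since $r_{j+1}=2r_j-1$,
Proposition~\ref{prop:doubling} says that $g(r_{j+1})\leq2g(r_j)+14\log r_j$. Hence
for every $j$,
\begin{equation}\label{eq:iterate}
  \frac{g(r_j)}{2^j}
  \leq g(T+1)+14\sum_{i=0}^{\infty}\frac{\log(2^{i+1}T)}{2^{i+1}}
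  = g(T+1)+14\log(4T).
\end{equation}
Write the right side as $\gamma T$. For fixed $T$, the variables $S_{(T+1)w}/w$ are
bounded and converge in probability to $(T+1)\rho_*$ as $w\to\infty$, by
Proposition~\ref{prop:lower}. Therefore
\[
  \lim_{w\to\infty}\gamma=\rho_*+\frac{\rho_*+14\log(4T)}{T}.
\]
Fix $T$ and then $w$ large enough that $\gamma<\rho$.

By Proposition~\ref{prop:super}, the sequence $(\log\E e^{S_{n-1}/w})_{n\geq1}$ is
superadditive. Fekete's lemma and \eqref{eq:iterate} then show that for every $n$,
\[
  \frac{\log\E e^{S_n/w}}{n+1}
  \leq\lim_{j\to\infty}\frac{g(r_j)}{r_jw+1}\leq\frac{\gamma}{w}.
\]
Markov's inequality gives
$\P[S_n\geq\rho n]\leq e^{\gamma/w}e^{-(\rho-\gamma)n/w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Part~(a) follows from Proposition~\ref{prop:upper} and
Lemma~\ref{lem:monotone}(c). Part~(b) follows from Proposition~\ref{prop:lower} and
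parts (b) and~(d) of Lemma~\ref{lem:monotone}.
\end{proof}

\section{Identifying the critical values}

By \eqref{eq:rho}, we already know that $\critDD=\rho_*$. Section~\ref{sec:blocks}
applies Theorem~\ref{thm:concentration} to short intervals inside a larger system,
and Section~\ref{sec:models} treats the three remaining models.

\subsection{Density in short blocks}\label{sec:blocks}

Given $n$, let $k=\ceil{n^{1/5}}$, and call an interval with $k$ sites a
\emph{block}. For a configuration $\eta$ and an interval $J=\ii{a,b}$, write
$\eta_J^{i,j}=\eta|_J+i\delta_a+j\delta_b$.

\begin{lemma}\label{lem:blocks}
Fix $0<\rho_-<\rho_*<\rho_+$. Let $\eta$ be a deterministic active configuration
with at most $3n$ particles in $\ii{-n,n}$. With probability at least
$1-Ce^{-cn^{1/5}}$, the following holds for all intervals $J\subseteq\ii{-n,n}$ and
all $i,j\in\ii{0,n}$. In the stabilization of $\eta_J^{i,j}$ in $J$,
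\begin{enumerate}[(a)]
  \item every block in $J$ retains at most $\rho_+k$ particles;
  \item a block in $J$ retains at least $\rho_-k$ particles if one of its two
    boundary edges is crossed at least $10k^2$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of these stabilizations involves at most $5n$ particles. From any starting
point, a random walk leaves $\ii{-n,n}$ in expected time at most $(n+1)^2$, so it
needs more than $n^3$ steps with probability at most $Ce^{-cn}$. There are $O(n^4)$
triples $(J,i,j)$. Hence, except with probability $Ce^{-cn}$, none of the
stabilizations makes more than $5n^4$ jumps.

On this event, Lemma~\ref{lem:early} shows that the topplings in a block
$I\subseteq J$ are the stabilization of $\xi=\eta_I^{i',j'}$ for some
$i',j'\leq6n^4$. If a boundary edge of $I$ is crossed $10k^2$ times, then there are
at least $5k^2$ entries or at least $5k^2$ exits, and either way
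$\abs{\xi}\geq5k^2$. So it is enough that every triple $(I,i',j')$ satisfy
$S_I(\xi)\leq\rho_+k$, and also $S_I(\xi)\geq\rho_-k$ when $\abs{\xi}\geq5k^2$.
There are $O(n^9)$ such triples, and by Theorem~\ref{thm:concentration} each fails
with probability at most $Ce^{-ck}$.
\end{proof}

\subsection{The remaining models}\label{sec:models}

\subsubsection{Point-source model}

Heavily used blocks retain density about $\rho_*$, which limits their number. We
show that the other blocks make up a negligible part of the visited region.

\begin{prop}\label{prop:point}
As $N\to\infty$, we have $N/L_N\to\rho_*$ in probability.
\end{prop}
\begin{proof}
Fix $0<\rho_-<\rho_*<\rho_+$. Let $n=\ceil{2N/\rho_-}$ and $D=\ceil{\sqrt n}\geq k$.
Stabilize $N\delta_0$ in $J=\ii{-n,n}$, and let $\ii{a,b}\subseteq\ii{-n-1,n+1}$ be
the set of sites that particles reach. We work on the event in
Lemma~\ref{lem:blocks}, whose probability tends to one.

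Tile the positive integers by blocks. Call the block with first site $x$
\emph{leaky} if the stabilization of $10k^2\delta_x$ in $\ii{x,x+D-1}$ sends a
particle to $x+D$. Each particle does so with probability at most $1/D$ by
gambler's ruin, so a block is leaky with probability at most $10k^2/D$. Make the
mirror-image definitions on the negative integers, and let $X$ count the leaky
blocks that meet $J$. Then $\E[kX]=O(nk^2/D)=o(N)$.

Consider a block on the right whose first site satisfies $x+D\leq b$. Suppose that
the edge $\{x-1,x\}$ is crossed fewer than $10k^2$ times, and stop the
stabilization when a particle first reaches $x+D$. Up to then, fewer than $10k^2$
particles have entered $\ii{x,x+D-1}$, all of them at $x$. By
Lemma~\ref{lem:early}, the topplings made in this interval are legal for
$10k^2\delta_x$, so by Lemma~\ref{lem:least} the block is leaky.

Thus each block with $x+D\leq b$ either is leaky or retains at least $\rho_-k$
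particles. These blocks cover $\ii{1,b-D}$, and the same reasoning applies on the
left. Since there are only $N$ particles,
\[
  b-a\leq N/\rho_-+kX+2D.
\]
With probability tending to one, the right side is $N/\rho_-+o(N)$, which is less
than $n-k$. In that case no particle leaves $J$, so we have found the stabilization
on $\ZZ$, and $L_N\leq N/\rho_-+o(N)$. Moreover, the sleeping particles can be
covered by $\ceil{L_N/k}$ blocks in $J$, so Lemma~\ref{lem:blocks}(a) gives
$N\leq\rho_+(L_N+k)$. Since $\rho_-$ and $\rho_+$ can be taken arbitrarily close to
$\rho_*$, the proof is complete.
\end{proof}

\subsubsection{Fixed-energy model on \texorpdfstring{$\ZZ$}{Z}}

Let the initial configuration $\eta$ be active, stationary, and ergodic with mean
$\rho$, and let $u$ be as in Lemma~\ref{lem:criterion}. Above $\rho_*$, we use the
standard observation that a large flow out of an interval forces many topplings at
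one of its ends.

\begin{prop}\label{prop:active}
If $\rho>\rho_*$, then almost surely the system does not fixate.
\end{prop}
\begin{proof}
Let $\epsilon=(\rho-\rho_*)/4$. By the ergodic theorem and
Theorem~\ref{thm:concentration}(a), the stabilization in $\ii{1,n}$ expels at least
$2\epsilon n$ particles with probability tending to one. One of the sites $0$ and
$n+1$ then receives at least $\epsilon n$ of them, and this site topples at least
$\epsilon n-1$ times when we go on to stabilize $\ii{0,n+1}$. Since $u(0)$ and
$u(n+1)$ have the same law, $\P[u(0)\geq\epsilon n-1]\geq\frac12-o(1)$. Hence
$\P[u(0)=\infty]\geq\frac12$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Below $\rho_*$, there are too few particles to sustain a long stretch of heavily
used edges.

\begin{prop}\label{prop:fixate}
If $\rho<\rho_*$, then almost surely the system fixates.
\end{prop}
\begin{proof}
Fix $\rho_-\in(\rho,\rho_*)$ and any $\rho_+>\rho_*$. By the ergodic theorem,
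almost surely $\eta$ has $\rho\abs{J}+o(n)$ particles in $J$, uniformly over
intervals $J$ with $0\in J\subseteq\ii{-n,n}$. In particular, it has at most $3n$
particles in $\ii{-n,n}$ for large $n$. Conditioning on $\eta$ and applying the
Borel--Cantelli lemma, we see that almost surely the conclusion of
Lemma~\ref{lem:blocks} holds for all large $n$.

Stabilize $\eta$ in $V=\ii{-m,m}$. Let $b$ be the least $x\geq0$ such that either
$x=m$ or the edge $\{x,x+1\}$ is crossed at most $\sqrt x$ times. Define $a\leq0$
symmetrically, and put $J=\ii{a,b}$ and $n=\max(-a,b)$. At most $\sqrt n$ particles
enter $J$ from each side. By Lemma~\ref{lem:early}, the topplings in $J$ are the
stabilization of $\eta_J^{i,j}$ for some $i,j\leq\sqrt n$.

Every edge of $J$ at distance at least $n^{9/10}$ from the origin is crossed more
than $n^{9/20}$ times, and this exceeds $10k^2$ when $n$ is large. So all but
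$O(n^{9/10})$ sites of $J$ can be covered by disjoint blocks to which
Lemma~\ref{lem:blocks}(b) applies. Comparing the number of particles that $J$
retains with the number available to it, we find that
\[
  \rho_-\abs{J}-O(n^{9/10})\leq\rho\abs{J}+o(n)+2\sqrt n.
\]
Since $\abs{J}>n$, this is impossible once $n$ exceeds an almost surely finite
value that does not depend on $m$.

As $m$ varies, the triple $(J,i,j)$ therefore takes only finitely many values. Each
of them determines a finite value of $u_V(0)$. Hence $u(0)<\infty$ almost surely,
and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsubsection{The cycle}

Removing one vertex from the cycle leaves an interval, so here we can apply
Theorem~\ref{thm:concentration} directly.

\begin{prop}\label{prop:cycle}
Start with $N=\floor{\rho n}$ active particles at arbitrary positions on the cycle
with $n$ vertices.
\begin{enumerate}[(a)]
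  \item If $\rho<\rho_*$, then $\P[\tau_n>21(1+\lambda)n^3]\leq Ce^{-cn}$.
  \item If $\rho>\rho_*$, then $\P[\tau_n\leq e^{cn}]\leq Ce^{-cn}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a vertex $o$, and let $I$ be the interval formed by the other $n-1$ vertices.
Let $\xi_j$ consist of the particles initially in $I$ together with those that the
first $j$ instructions at $o$ would send into $I$. For each $j$, this is an active
configuration that is independent of the stacks in $I$.

Alternate between stabilizing $I$ and toppling $o$ once, until $o$ and $I$ are both
stable. Let $U_o\leq\infty$ be the number of topplings at $o$. By
Lemma~\ref{lem:least}, $\tau_n=\sum_oU_o$. If $j\leq U_o$, then by
Lemma~\ref{lem:early} there are $S_I(\xi_j)$ particles in $I$ after $j$ topplings at
$o$ and the ensuing stabilization of $I$. All other particles are at $o$, and at most
one is there when the procedure ends. Thus
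\begin{equation}\label{eq:cycle}
  \{U_o\geq j\}\subseteq\{S_I(\xi_j)\leq N\}
  \qquad\text{and}\qquad
  \{U_o=j\}\subseteq\{S_I(\xi_j)\geq N-1\}.
\end{equation}

For (a), take $j=\ceil{20(1+\lambda)n^2}$. By \eqref{eq:binomial}, the first $j$
instructions at $o$ include at least $5n^2$ jumps except with probability
$e^{-5n^2}$. Theorem~\ref{thm:concentration}(b) and \eqref{eq:cycle} then give
$\P[U_o\geq j]\leq Ce^{-cn}$. A union bound over $o$ proves~(a).

For (b), Theorem~\ref{thm:concentration}(a) and \eqref{eq:cycle} give a constant
$c'>0$ such that $\P[U_o=j]\leq Ce^{-c'n}$ for every $j$. Sum over
$j\leq e^{c'n/2}$ and use $\tau_n\geq U_o$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Equation \eqref{eq:rho} shows that $\critDD=\rho_*$. Since $N/L_N\leq1$,
Proposition~\ref{prop:point} and bounded convergence show that $\critPS=\rho_*$.
Propositions~\ref{prop:active} and~\ref{prop:fixate} give $\critFE=\rho_*$. Finally,
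Proposition~\ref{prop:cycle} gives $\critCY=\rho_*$, with $b=4$ in the definition.
\qed

\end{document}
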